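\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newcommand{\cn}{\,{\sf cn}}
\newcommand{\sn}{\,{\sf sn}}
\newcommand{\dn}{\,{\sf dn}}
\newcommand{\C}{\mathbb C}
\newcommand{\mm}{\mathsf m}
\newcommand{\NN}{\mathsf N}
\newcommand{\TT}{\mathsf T}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\title{All meromorphic solutions to the extended KdV equation\\ for water surface waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The extended KdV equation (KdV2) describes long water waves one order beyond KdV. Several kinds of exact solutions, among them superpositions of Jacobi elliptic functions, have been found by assuming their form. Here no form is assumed. We prove that every nonconstant solution which is meromorphic for all complex $x$, and for $t$ in an arbitrarily small disc, is a travelling wave given by a single Weierstrass function. No condition on growth, periodicity or reality is needed. Thus every superposition of elliptic functions that solves KdV2 collapses to one such wave, and there are no meromorphic multi-soliton, breather or multi-phase solutions. The same holds for the general fifth order KdV equation under finitely many explicit conditions on its coefficients.
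\end{abstract}

\section{Introduction}

In 1895 Korteweg and de Vries expressed periodic shallow water waves through elliptic functions \cite{KdV}. Much later their equation turned out to have many more solutions in closed form, beginning with the $N$-soliton formulas \cite{Hir}. It is natural to ask how many of these survive when the model is made more accurate.

Let $\alpha$ be the ratio of amplitude to depth and $\beta$ the squared ratio of depth to wavelength. To second order in these parameters the surface elevation $\eta$ obeys
\begin{equation}\label{kdv2}
\eta_t+\eta_x+\frac32\alpha\eta\eta_x+\frac16\beta\eta_{3x}-\frac38\alpha^2\eta^2\eta_x
+\alpha\beta\Big(\frac{23}{24}\eta_x\eta_{2x}+\frac5{12}\eta\eta_{3x}\Big)+\frac{19}{360}\beta^2\eta_{5x}=0,
\end{equation}
where $\eta_{nx}=\partial_x^n\eta$. This is the extended KdV equation of Marchant and Smyth \cite{MS,BS}, also known as {\bf KdV2}.

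Equation (\ref{kdv2}) has a ${\rm sech}^2$ soliton \cite{KRI14} (see \cite{KO} for general coefficients) and two families of cnoidal waves \cite{IKRR}. Following Khare and Saxena \cite{KhSa}, Rozmej, Karczewska and Infeld \cite{RKI} found solutions of the form $\dn^2\pm\sqrt m\cn\dn$. A constant term was added to these in \cite{RK18}. The existence of multi-solitons was left open there and answered negatively in \cite{KR19}. Each of these works treats solutions whose shape is chosen in advance.

Another line of research replaces the choice of shape by the requirement that the solution be meromorphic. Eremenko \cite{Er} used Nevanlinna theory to find all meromorphic travelling waves of the Kuramoto--Sivashinsky equation, and the method has since been applied widely \cite{DK,KS,CMNW}. It works for ordinary differential equations with finitely many Laurent series, so it covers travelling waves only. The Laurent series of the partial differential equation (\ref{kdv2}) contain arbitrary functions of time.

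In this paper a \emph{meromorphic solution} is one that is meromorphic on $\C\times\Delta$, where $\Delta$ is any disc in the complex $t$-plane. The class contains every solution written rationally in $x$ and in exponential, elliptic or theta functions of arguments linear in $x$, with coefficients analytic in $t$. We show that each nonconstant meromorphic solution of (\ref{kdv2}) is
\begin{equation}\label{main}
\alpha\eta=\frac{8+3a}{37}+a\,\wp\Big(\frac{x-vt-x_0}{\sqrt\beta};g_2,g_3\Big),\qquad
v=\frac{6472+207a}{5476}-\frac{228+115a}{240}\,g_2,
\end{equation}
where $a=(43\pm\sqrt{2305})/3$, the constants $g_2,g_3,x_0$ are arbitrary, and $\wp$ may be degenerate. The real periodic waves in (\ref{main}) are the cnoidal waves of \cite{IKRR} with a free mean level. The new result is that nothing else exists.

The main difficulty is that the two values of $a$ give two kinds of poles, which might coexist and move independently. It is overcome by a differential polynomial, (\ref{W}) below, which is regular at both kinds. The other ingredients are adapted from classical ones: expansions about a moving pole \cite{WTC}, Clunie's estimate \cite{Cl}, and the lemma on the logarithmic derivative \cite{Hay,Vit}.

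\section{Exact meromorphic solutions for KdV2}

It is convenient to keep the coefficients general. Consider
\begin{equation}\label{gen}
u_t+u_{5x}+p\,uu_{3x}+q\,u_xu_{2x}+\rho\,u^2u_x+c_3u_{3x}+c_2uu_x+c_1u_x=0,\qquad \rho\ne0,
\end{equation}
with complex constants. KdV2 takes this form for $u=\alpha\eta$ when $x$ is replaced by $\sqrt\beta\,x$ and $t$ by $\frac{360}{19}\sqrt\beta\,t$. Then
\begin{equation}\label{coef}
(p,q,\rho,c_3,c_2,c_1)=\tfrac1{19}(150,\,345,\,-135,\,60,\,540,\,360).
\end{equation}
Let $\lambda,\mu$ be the roots of
\begin{equation}\label{quad}
10\lambda^2+(2p+q)\lambda+\rho=0,\qquad\text{so that}\quad 2p+q=-10(\lambda+\mu),\quad \rho=10\lambda\mu .
\end{equation}
Denote
\begin{equation}\label{not}
a=\frac6\lambda,\qquad b=\frac\mu\lambda,\qquad g=6\lambda+q,\qquad Q(j)=j^3-15j^2+(86+pa)j-120(1-b).
\end{equation}
By (\ref{quad}), $ga=-24-2pa-60b$. Every formula below has a \emph{twin}, obtained by exchanging $\lambda$ and $\mu$. We assume that for both orderings of the roots
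\begin{equation}\label{cond}
Q(j)\ne0\quad(j=0,1,\dots,12),\qquad b\ne\tfrac{19}5,\qquad b\ne5,\qquad 7p\ne6q .
\end{equation}
In particular $b\ne1$, since $Q(0)\ne0$.

KdV2 satisfies these conditions. Indeed, (\ref{quad}) gives
\begin{equation}\label{lamQ}
\lambda Q(j)=\lambda(j-8)(j^2-7j+30)+6p(j-8)+12(2p-q).
\end{equation}
For (\ref{coef}) the roots are the conjugate irrationals $3(-43\pm\sqrt{2305})/76$. An integer zero of $Q$ would therefore require $j=8$ and $q=2p$, whereas $q\ne2p$. A rational $b$ would equal its conjugate $1/b$, so $b$ is neither $19/5$ nor $5$. Finally, $7\cdot150\ne6\cdot345$.

\subsection{Single Weierstrass function}\label{s21}

Define $d$ and $\varepsilon$ by the linear system
\[
c_3+pd=-5\varepsilon,\qquad c_2+2\rho d=-(p+q)\varepsilon .
\]
Its determinant is $p(p+q)-10\rho=-(10\lambda+p+q)(10\mu+p+q)$. This is nonzero, because $\lambda Q(2)=-12(10\lambda+p+q)$. Put $u=U+d$ and pass to the frame moving with velocity $c_0=c_1+c_2d+\rho d^2-4\varepsilon^2$. Then (\ref{gen}) becomes
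\begin{equation}\label{nf}
U_t+U_{5x}+pUU_{3x}+qU_xU_{2x}+\rho U^2U_x-5\varepsilon U_{3x}-(p+q)\varepsilon UU_x+4\varepsilon^2U_x=0 .
\end{equation}
Introduce
\begin{equation}\label{Phi}
\Phi=U_{2x}-\lambda U^2-\varepsilon U,\qquad \varphi=\Phi_x,\qquad \psi=\varphi+2(\lambda-\mu)UU_x ,
\end{equation}
so that $\psi$ is the twin of $\varphi$. We have
\[
\varphi=U_{3x}-(2\lambda U+\varepsilon)U_x,\qquad \varphi_{2x}=U_{5x}-(2\lambda U+\varepsilon)U_{3x}-6\lambda U_xU_{2x}.
\]
These formulas and (\ref{quad}) show that (\ref{nf}) is the same equation as
\begin{equation}\label{I}
U_t+g\Phi U_x+M\varphi=0,\qquad M=\partial_x^2+(2\lambda+p)U-4\varepsilon .
\end{equation}
Apply $L=\partial_x^2-2\lambda U-\varepsilon$ to (\ref{I}). Since $LU_t=\Phi_t$ and $LU_x=\varphi$, one obtains
\begin{equation}\label{II}
\Phi_t+g\Phi\varphi+\mathcal L\varphi=0,\qquad \mathcal L=LM+g\,(U_x\partial_x+2U_{2x}).
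\end{equation}

Suppose that $\varphi\equiv0$. Then $\Phi$ is constant by (\ref{II}), and $U$ travels with velocity $g\Phi$ by (\ref{I}). The function $f=U/a+\varepsilon/12$ satisfies $f_{2x}=6f^2-g_2/2$ with $g_2=\varepsilon^2/12-2\Phi/a$. So $u$ is constant or, in the original frame,
\begin{equation}\label{wp}
u=d+a\Big[\wp(x-ct-x_0;g_2,g_3)-\frac\varepsilon{12}\Big],\qquad c=c_0+\frac{36+qa}2\Big(\frac{\varepsilon^2}{12}-g_2\Big).
\end{equation}
Conversely, (\ref{I}) shows that (\ref{wp}) is a solution for all $g_2,g_3,x_0$. If $\psi\equiv0$ we get the twin family. It remains to prove that $\varphi\psi\equiv0$ for every meromorphic solution.

\subsection{Solutions near a pole}

Let $U$ be a meromorphic solution of (\ref{nf}). By the identity theorem we may shrink $\Delta$ freely, and the equation allows us to move the origin. So assume that $\Delta=\{|t|<\delta\}$ and that $U$ is holomorphic at all points $(0,t)$. Then the polar set contains no line $t={\rm const}$. Apart from a discrete set of points it is locally a graph $x=\xi(t)$, near which $U$ equals $y^{-n}$ times a nonvanishing holomorphic function, where $y=x-\xi(t)$. We call such points \emph{regular poles}.

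If $n=1$, the term $U_{5x}$ in (\ref{nf}) is more singular than all others. If $n\ge3$, the same is true of $\rho U^2U_x$. Hence $n=2$. The terms in $y^{-7}$ show that the leading coefficient $u_0$ satisfies $360+6(2p+q)u_0+\rho u_0^2=0$, so it equals $6/\lambda$ or $6/\mu$. By symmetry it suffices to study the first kind of pole,
\[
U=\sum_{j\ge0}u_j(t)\,y^{j-2},\qquad u_0=a,\qquad \Phi=\sum_{n\ge-3}\Phi_n(t)\,y^n .
\]
The definition of $\Phi$ gives, for $j\ge1$ and with $u_{-1}=0$,
\begin{equation}\label{rec}
(j+1)(j-6)u_j-\lambda\sum_{0<i<j}u_iu_{j-i}-\varepsilon u_{j-2}=\Phi_{j-4}.
\end{equation}
A term $\Phi_ny^n$ contributes to $g\Phi U_x+M\varphi$ a series beginning with
\begin{equation}\label{lead}
\big\{n\big[(n-1)(n-2)+12+pa\big]-2ga\big\}\Phi_ny^{n-3}=Q(n+4)\,\Phi_ny^{n-3}.
\end{equation}
Since $U_t=O(y^{-3})$, equations (\ref{I}) and (\ref{cond}) give successively $\Phi_{-3}=\Phi_{-2}=\Phi_{-1}=0$. By (\ref{rec}), $u_1=u_3=0$, and $u_2=-a\varepsilon/12$ is constant.

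Denote $d/dt$ by a dot and let $\mathcal D=\partial_t+\dot\xi\,\partial_x$ be the time derivative at fixed $y$. Then $\mathcal DU=O(y^2)$. The terms in $y^{-3}$ of (\ref{I}) give $\dot\xi=g\Phi_0$, and (\ref{I}), (\ref{II}) take the form
\begin{align}
\mathcal DU+g(\Phi-\Phi_0)U_x+M\varphi&=0,\label{Iloc}\\
\mathcal D\Phi+g(\Phi-\Phi_0)\varphi+\mathcal L\varphi&=0.\label{IIloc}
\end{align}
From (\ref{lead}) and (\ref{Iloc}) we get $\Phi_1=\dots=\Phi_4=0$. Then $u_5=u_7=0$ by (\ref{rec}), that is,
\begin{equation}\label{Uexp}
U=ay^{-2}+u_2+u_4y^2+u_6y^4+u_8y^6+O(y^7).
\end{equation}
The part of $U$ that is odd in $y$ therefore enters (\ref{Iloc}) only from order $y^7$ on. The terms in $y^2$, $y^3$ and $y^5$ give, in turn, $\dot u_4+Q(9)\Phi_5=0$, $Q(10)\Phi_6=0$ and $Q(12)\Phi_8=0$. Writing $\varphi=\sum\varphi_n(t)y^n$, we arrive at
\begin{equation}\label{phiexp}
\varphi=\varphi_4y^4+\varphi_6y^6+\varphi_8y^8+\varphi_9y^9+\cdots,\qquad \dot u_4=-\tfrac15Q(9)\,\varphi_4 .
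\end{equation}
So $\varphi$ vanishes at poles of the first kind, while $\psi=O(y^{-5})$ there.

\subsection{Functions vanishing at the poles}

The passage from local to global information rests on the following fact.

\begin{lemma}
Let $U$ be a meromorphic solution of (\ref{nf}), and let $P$ be a polynomial without constant term in the functions $U_{kx}$ and $UU_{kx}$, $k\ge1$. If $P=O(y)$ at every regular pole of $U$, then $P\equiv0$.
\end{lemma}

\begin{proof}
The function $P$ is holomorphic outside a discrete subset of $\C\times\Delta$, hence everywhere. Let $\mathcal K$ be the field of meromorphic functions of $t\in\Delta$.

\emph{Step 1: rational solutions.} Suppose $U\in\mathcal K(x)$. If $U$ had degree $n\ge1$ at $x=\infty$, then $\rho U^2U_x$ would have degree $3n-1$, higher than any other term of (\ref{nf}). So for generic $t$ the function $U$ is bounded at infinity and $P$ tends to zero there. By Liouville's theorem $P\equiv0$.

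From now on suppose that $U\notin\mathcal K(x)$ and $P\not\equiv0$. Then no $U_{kx}$ vanishes identically. Choose the origin so that $U$ and the finitely many $U_{kx}$ used below are finite and nonzero there.

\emph{Step 2: logarithmic derivatives.} For $r\ge2$ let $\langle\cdot\rangle_r$ be the mean over the torus $|x|=r$, $|t|=\delta(1-1/r)$. If $h\not\equiv0$ is holomorphic, $\langle\log|h|\rangle_r$ is nondecreasing in $r$, and so bounded below. A meromorphic function on $\C\times\Delta$ is a quotient $f=f_1/f_0$ of coprime holomorphic functions. Put
\[
\mm(r,f)=\langle\log^+|f|\rangle_r,\qquad \NN(r,f)=\langle\log|f_0|\rangle_r,\qquad
\TT(r,f)=\mm(r,f)+\NN(r,f).
\]
Thus $\TT(r,f)=\langle\log\max(|f_0|,|f_1|)\rangle_r$, which is continuous and nondecreasing.

We use Nevanlinna's estimate in one variable \cite[Lemma 2.3]{Hay}. Let $F$ be meromorphic in $|\zeta|\le R$, with characteristic $T(R,F)$ and $F(0)\ne0,\infty$. For $0<r<R$ the mean of $\log^+|F'/F|$ over $|\zeta|=r$ is at most an absolute constant times
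\begin{equation}\label{nev}
1+\log^+T(R,F)+\log^+\log^+\frac1{|F(0)|}+\log^+R+\log^+\frac1{R-r}+\log^+\frac1r .
\end{equation}
Let $f_0f_1\ne0$ at the origin, and apply this to $F=f(\cdot,t)$. If $\tau_R(t)$ is the mean of $\log\max(|f_0|,|f_1|)$ over $|x|=R$, then
\begin{equation}\label{slice}
T(R,F)\le\tau_R(t)-\log|f_0(0,t)|,\qquad \log^+\frac1{|F(0)|}\le\tau_R(t)-\log|f_1(0,t)| .
\end{equation}
By subharmonicity, the means of both right-hand sides over $|t|=\delta(1-1/r)$ are at most $\TT(R,f)+O(1)$. Average (\ref{nev}) over this circle and use the concavity of $\log(1+s)$. Then repeat the argument with $x$ and $t$ exchanged, noting that the two $t$-radii differ by $\delta(R-r)/(rR)$. The result is
\[
\mm(r,f_x/f)+\mm(r,f_t/f)=O\Big(\log^+\TT(R,f)+\log R+\log^+\frac1{R-r}\Big).
\]
Borel's lemma \cite[Lemma 2.4]{Hay} states that a continuous nondecreasing function $T\ge1$ satisfies $T(r+1/T(r))<2T(r)$ outside a set of finite measure. Outside such a set the last bound therefore becomes $O(\log^+\TT(r,f)+\log r)$.

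Write $S(r)$ for any quantity that is $O(\log^+\TT(r,U)+\log r)$ outside a set of finite measure. The denominator of $f_x$ divides $f_0^2$, so $\TT(r,f_x)\le2\TT(r,f)+\mm(r,f_x/f)+O(1)$. By induction on $k$,
\begin{equation}\label{logder}
\mm(r,U_t/U),\quad \mm(r,U_{kx}/U),\quad \mm(r,U_{kx}/U_x)\quad\text{are all }S(r).
\end{equation}

\emph{Step 3: use of the equation.} Where $|U|\ge1$, divide (\ref{nf}) by $U^2$. This bounds $|U_x|$ by a polynomial in $|U_t/U|$ and the $|U_{kx}/U|$. Where $|U|<1$ we have $|U_x|\le|U_x/U|$. Hence $\mm(r,U_x)=S(r)$, and $\mm(r,U_{kx})=S(r)$ by (\ref{logder}).

Next divide (\ref{nf}) by $U$ where $|U|\ge1$. This bounds $|UU_x|$ by a polynomial in the same quotients and the $|U_{kx}|$. Elsewhere $|UU_x|\le|U_x|$. Thus $\mm(r,UU_x)=S(r)$. Since $UU_{kx}=UU_x\cdot U_{kx}/U_x$, it follows that $\mm(r,P)=S(r)$.

Write $U=h_1/h_0$ with coprime $h_0,h_1$. All regular poles are double and $P$ vanishes at them, so $P^2/h_0$ is holomorphic. Therefore
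\[
\NN(r,U)\le2\langle\log|P|\rangle_r+O(1)\le S(r).
\]
As $h_0^2U_x$ is holomorphic,
\[
\mm(r,1/U_x)=\mm(r,U_x)-\langle\log|U_x|\rangle_r\le\mm(r,U_x)+2\NN(r,U)+O(1)\le S(r).
\]
So $\mm(r,U)\le\mm(r,UU_x)+\mm(r,1/U_x)=S(r)$. Altogether $\TT(r,U)=S(r)$, and hence $\TT(r,U)=O(\log r)$ along a sequence $r\to\infty$.

\emph{Step 4: contradiction.} Take $f=U$ in (\ref{slice}). The function $\tau_r(t)$ is convex in $\log r$, so $(\tau_r-\tau_2)/\log(r/2)$ is nondecreasing in $r$. Its mean over $|t|=\delta/2$ is bounded, by Step 3. By monotone convergence, $\tau_r(t)=O(\log r)$ for almost every $t$ on this circle, and for these $t$ the function $U(\cdot,t)$ is rational. One bound $n$ on the degree holds for infinitely many of them.

The Wronskian in $x$ of the functions $x^i$ and $x^iU$, $0\le i\le n$, vanishes for these values of $t$. They accumulate inside $\Delta$, so it vanishes identically. The functions are thus linearly dependent over $\mathcal K$, which gives $U\in\mathcal K(x)$, contrary to assumption.
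\end{proof}

\subsection{Superposition of the two kinds of poles}

If all poles are of the first kind, the Lemma and (\ref{phiexp}) give $\varphi\equiv0$ at once. If both kinds are present, $\varphi\psi$ may have simple poles, and one more function is needed. Define
\begin{equation}\label{W}
W=U_tU_{2x}-U_xU_{xt}+2(\varphi\psi)_x-\Big[p+\frac83(\lambda+\mu)\Big]\big[UU_x\varphi_x-(UU_x)_x\varphi\big].
\end{equation}
The last bracket is unchanged when $\varphi$ is replaced by $\psi$, because $\psi-\varphi$ is a constant multiple of $UU_x$. Hence \emph{$W$ is its own twin}.

By (\ref{I}), the first two terms of (\ref{W}) equal
\[
U_x\varphi_{3x}-U_{2x}\varphi_{2x}+\big[(2\lambda+p)U-4\varepsilon\big](U_x\varphi_x-U_{2x}\varphi)+(2\lambda+p+g)U_x^2\varphi .
\]
The third equals $4\varphi\varphi_x+4(\lambda-\mu)(UU_x\varphi)_x$. Collecting terms and using (\ref{quad}), we find $W=\mathcal W\varphi+4\varphi\varphi_x$, where
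\begin{align}\label{Wop}
\mathcal W={}&U_x\partial_x^3-U_{2x}\partial_x^2+\tfrac{10}3(\lambda-2\mu)UU_x\partial_x+\tfrac23(7\lambda-2\mu)UU_{2x}\nonumber\\
&+\tfrac23(7\lambda-17\mu)U_x^2-4\varepsilon(U_x\partial_x-U_{2x}).
\end{align}
So $W_x$, like $\varphi\psi$, is a polynomial of the type allowed in the Lemma.

At a pole of the first kind (\ref{Uexp}) gives
\begin{align*}
U_x&=-2ay^{-3}+2u_4y+\cdots, & U_{2x}&=6ay^{-4}+2u_4+\cdots,\\
UU_x&=-2a^2y^{-5}-2au_2y^{-3}+O(y), & U_x^2&=4a^2y^{-6}-8au_4y^{-2}+\cdots,\\
UU_{2x}&=6a^2y^{-6}+6au_2y^{-4}+8au_4y^{-2}+\cdots.
\end{align*}
With $\lambda a=6$ and $\mu a=6b$ it follows that
\begin{align}\label{ind}
\mathcal Wy^n&=a\big[-2n(n^2-1)-40(1-2b)n+280-320b\big]y^{n-6}+\cdots\nonumber\\
&=-2a(n-4)(n^2+4n+35-40b)\,y^{n-6}+\cdots .
\end{align}
For even $U$ the operators $\mathcal W$ and $\mathcal L$ preserve parity in $y$. The odd part of $U$ is $O(y^7)$, so it changes $\mathcal W\varphi$ by $O(y^7)$ and $\mathcal L\varphi$ by $O(y^9)$. Also $\varphi\varphi_x=O(y^7)$.

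The factor $n-4$ in (\ref{ind}) removes the double pole that $\varphi_4$ would produce in $W$. By (\ref{phiexp}) and parity, $W$ has no terms in $y^{-1}$ or $y$. Thus $W_x=O(y)$. Since $W$ is its own twin, the same holds at poles of the second kind, and the Lemma yields
\begin{equation}\label{W0}
W_x\equiv0 .
\end{equation}
We now compare (\ref{W0}) with the evolution equation (\ref{IIloc}).

\medskip\noindent{\bf Odd powers.} The coefficient of $y^3$ in $W$ is $-10a(152-40b)\varphi_9$. Since $b\ne19/5$, we get $\varphi_9=0$. The coefficient of $y^5$ is then $-14a(200-40b)\varphi_{11}$, and $b\ne5$ gives $\varphi_{11}=0$. Hence $\mathcal L\varphi$ has no terms in $y^5$ or $y^7$. In (\ref{IIloc}) we have $(\Phi-\Phi_0)\varphi=O(y^9)$ and
\[
\mathcal D\Phi=\dot\Phi_0+\tfrac15\dot\varphi_4y^5+\tfrac17\dot\varphi_6y^7+O(y^9).
\]
Therefore
\begin{equation}\label{const}
\dot\varphi_4=\dot\varphi_6=0 .
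\end{equation}

\noindent{\bf Even powers.} Let $\ell_1,\ell_2,\ell_3$ stand for linear combinations of $\varphi_4$ and $\varphi_6$ whose coefficients depend only on the equation. They are constant in time by (\ref{const}).

The coefficient of $u_4y^2$ in $\mathcal Wy^4$ is $48-24+32(7-2b)-32(7-17b)=24(1+20b)$. The vanishing of the $y^2$ term of $W$ thus reads
\begin{equation}\label{e1}
a(131-40b)\,\varphi_8=3(1+20b)\,u_4\varphi_4+\ell_1 .
\end{equation}
For $\mathcal L$ we have $\mathcal Ly^n=(n-6)Q(n+5)y^{n-4}+\cdots$, and
\[
My^4=(24+pa)y^2+{\rm const}\cdot y^4+(12+pa)\frac{u_4}ay^6+\cdots,\qquad
L=\partial_x^2-\frac{12}{y^2}-12\frac{u_4}ay^2+\cdots .
\]
So the coefficient of $(u_4/a)y^4$ in $\mathcal Ly^4$ is
\[
18(12+pa)-12(24+pa)+12ga=-18(pa+20+40b).
\]
Since $Q(13)=660+13pa+120b$, the $y^4$ term of (\ref{IIloc}) gives
\begin{equation}\label{e2}
a(660+13pa+120b)\,\varphi_8=9(pa+20+40b)\,u_4\varphi_4+\ell_2 .
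\end{equation}
Eliminate $\varphi_8$ from (\ref{e1}) and (\ref{e2}). The coefficient of $u_4\varphi_4$ is
\begin{align*}
3(1+20b)(660+13pa+120b)&-9(131-40b)(pa+20+40b)\\
&=60(b-1)\big[19pa+360(1+b)\big]=60a(b-1)(7p-6q),
\end{align*}
which is nonzero by (\ref{cond}). Hence $u_4\varphi_4=\ell_3$. Differentiating in $t$ and using (\ref{const}), we get $\dot u_4\varphi_4=0$. By (\ref{phiexp}) this says $Q(9)\varphi_4^2=0$, so $\varphi_4=0$.

Consequently $\varphi=O(y^6)$ and $\varphi\psi=O(y)$ at poles of the first kind. By symmetry $\varphi\psi=O(y)$ at poles of the second kind as well. A second application of the Lemma gives $\varphi\psi\equiv0$, so one of the two factors vanishes identically. Together with Section~\ref{s21} this proves the following.

\begin{theorem}\label{T1}
Let the coefficients of (\ref{gen}) satisfy (\ref{cond}) for both orderings of the roots of (\ref{quad}). Then the nonconstant solutions meromorphic on $\C\times\Delta$ are exactly the travelling waves (\ref{wp}) with $a=6/\lambda$ or $a=6/\mu$.
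\end{theorem}

\begin{center}{\bf Discussion of the solutions to KdV2}\end{center}

For the coefficients (\ref{coef}) one finds
\[
d=\frac8{37},\qquad \varepsilon=-\frac{36}{37},\qquad \frac{19}{360}c_0=\frac{7577}{6845},\qquad a=\frac{43\pm\sqrt{2305}}3 ,
\]
and $v=\frac{19}{360}c$. Then (\ref{wp}) becomes (\ref{main}).

Suppose that such a solution is real and finite for all real $x$ and an interval of real $t$. Then the $\wp$-function in (\ref{main}) is a real solution of $f''=6f^2-g_2/2$ and $f'^2=4f^3-g_2f-g_3$, so $g_2$ and $g_3$ are real. An unbounded real solution reaches infinity within a finite distance. Hence the cubic has real roots $e_3<e_2\le e_1$, and $f$ stays in $[e_3,e_2]$. Put $\kappa^2=e_1-e_3$ and $m=(e_2-e_3)/\kappa^2$. Then $f$ is a real translate of $e_1-\kappa^2\dn^2(\kappa\,\cdot\,,m)$, with $e_1=\kappa^2(2-m)/3$ and $g_2=\frac43\kappa^4(1-m+m^2)$. We have obtained the main result.

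\begin{theorem}\label{T2}
The nonconstant solutions of KdV2 meromorphic on $\C\times\Delta$ are exactly the functions (\ref{main}). Those which are real and finite for real $x$ and $t$ are
\begin{align}
\alpha\eta&=\frac{8+3a}{37}+a\kappa^2\Big[\frac{2-m}3-\dn^2\Big(\frac{\kappa\,(x-vt-x_0)}{\sqrt\beta},m\Big)\Big],\label{real}\\
v&=\frac{6472+207a}{5476}-\frac{228+115a}{180}\,\kappa^4(1-m+m^2),\nonumber
\end{align}
with $\kappa>0$, $0<m\le1$ and real $x_0$.
\end{theorem}

The two values of $a$ correspond to the two values $z=-1/a$ of \cite{RKI}.
\begin{itemize}
\item {\bf Case 1.} $a=(43-\sqrt{2305})/3\approx-1.670$. The waves are upright.
\item {\bf Case 2.} $a=(43+\sqrt{2305})/3\approx30.337$. The waves are inverted.
\end{itemize}

\section{Examples}

{\bf Soliton and single function $\dn^2$.} The constant term in (\ref{real}) vanishes when
\[
-a\kappa^2(2-m)=\frac{3(8+3a)}{37}.
\]
This is possible only in Case 1. It gives $\eta=A\dn^2$ with $\alpha A=3(51-\sqrt{2305})/[37(2-m)]$, as in \cite{RKI}. For $m=1$ it gives the soliton of \cite{KRI14}, with $\alpha A\approx0.2424$ and $v\approx1.1145$. By Theorem~\ref{T2} this soliton is, up to translation, the only nonzero real meromorphic solution which is finite on the real line and decays at infinity.

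\medskip\noindent{\bf Superpositions $\dn^2\pm\sqrt m\cn\dn$.} Theorem~\ref{T2} forces these solutions to be ordinary cnoidal waves, and Landen's transformation shows how. The same phenomenon was observed for other superpositions in \cite{RKS}. Let $k=\sqrt m$ and $w=\dn+k\cn$. From $w'=-k\,w\sn$ and $2\dn=w+(1-m)/w$ we get
\[
4w'^2=\big[(1+k)^2-w^2\big]\big[w^2-(1-k)^2\big],\qquad w(0)=1+k .
\]
This identifies $w$ as a rescaled $\dn$ function, and so
\[
\tfrac12\big[\dn^2(s,m)+k\cn(s,m)\dn(s,m)\big]=\frac{1-m+w^2}4=\frac{1-m}4+\frac{(1+k)^2}4\dn^2\Big(\frac{1+k}2s,\frac{4k}{(1+k)^2}\Big).
\]
The other sign is a translate. Comparison with (\ref{real}) shows that $\frac A2(\dn^2\pm k\cn\dn)+D$, with argument $B(x-vt)$, solves KdV2 when
\[
\alpha A=-a\beta B^2,\qquad \alpha D+\frac{5-m}{12}\,\alpha A=\frac{8+3a}{37},
\]
and $v$ is given by (\ref{real}) with $\kappa=(1+k)B\sqrt\beta/2$ and parameter $4k/(1+k)^2$. These are the solutions of \cite{RKI} (where $D=0$) and \cite{RK18}.

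\medskip\noindent{\bf Other coefficients.} Let $q\ne2p$ and $6q\ne7p$. The argument following (\ref{lamQ}) shows that Theorem~\ref{T1} applies, whatever $c_1,c_2,c_3$ are, in two cases:
\begin{itemize}
\item $p,q,\rho$ are rational and $(2p+q)^2-40\rho$ is not the square of a rational number;
\item $p,q,\rho$ are real and $(2p+q)^2<40\rho$. Here $\lambda$ is not real and $|b|=1$.
\end{itemize}
In general, multiplying each condition in (\ref{cond}) by its twin gives finitely many rational functions of $p,q,\rho$ that must not vanish. With surface tension, the coefficients of the second order equation \cite{BS} are polynomials in the Bond number, and they reduce to those of (\ref{kdv2}) at zero. The theorem therefore holds for all but finitely many Bond numbers.

\medskip\noindent{\bf A case where the two kinds of poles do mix.} The conditions (\ref{cond}) cannot simply be omitted. Take (\ref{nf}) with $\lambda\ne\mu$ and $q=2p$, so that $Q(8)=0$. This is the Hamiltonian case, and it arises if $\frac{23}{24}$ in (\ref{kdv2}) is changed to $\frac56$. Choose a lattice with a half-period $\omega$ such that $\wp(\omega)=\varepsilon/12$. With $y=x-ct$ put
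\[
P_1=\wp(y)-\frac\varepsilon{12},\qquad P_2=\wp(y+\omega)-\frac\varepsilon{12},\qquad U=\frac6\lambda P_1+\frac6\mu P_2 .
\]
Then $P_1P_2=H$ is a nonzero constant and $P_i''=6P_i^2+\varepsilon P_i+2H$. Near $y=0$ this gives $\Phi=12H(1/\lambda-5/\mu)+O(y^4)$. Since $q=-5(\lambda+\mu)$, the left side of (\ref{I}) is $O(y)$ when
\[
c=g\Phi_0=12H\,(26-5b-5/b).
\]
This value is its own twin, so the left side also vanishes at $y=\omega$. Being an elliptic function without poles, it vanishes identically. Thus $U$ is a true superposition of both kinds. Elliptic waves with two kinds of poles are known for related equations \cite{KS}. We do not classify the meromorphic solutions of the Hamiltonian case.

\section{Conclusions}

The search for exact solutions of KdV2 in the meromorphic class is now complete. Every nonconstant such solution is the single travelling wave (\ref{main}), and the real nonsingular ones are the cnoidal and solitary waves (\ref{real}). The superpositions found in \cite{RKI,RK18} belong to this list. Adding further elliptic or hyperbolic terms, with any amplitudes, wavenumbers and velocities, cannot produce anything new.

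KdV and KdV2 therefore share their single elliptic waves, but the multi-soliton, breather and multi-phase solutions of KdV have no meromorphic counterparts for KdV2. The same conclusion holds for every equation (\ref{gen}) that satisfies (\ref{cond}). The theorems say nothing about solutions whose continuation to complex $x$ has branch points or natural boundaries.

\end{document}
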